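\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\Var}{\mathop{\mathbf{Var}}\nolimits}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Robust testing of low-dimensional functions\\ by random restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can a classifier $f:\R^n\to\{-1,1\}$ be approximated, under the Gaussian measure, by a function of $k$ linear forms (a linear $k$-junta)? De, Mossel and Neeman proved that $k^{\poly(s/\eps)}$ non-adaptive queries, however large $n$ is, suffice to tell the following cases apart:
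\begin{enumerate}
\item some linear $k$-junta of surface area at most $s$ is within distance $c$ of $f$;
\item all such juntas are at distance at least $c+\eps$ from $f$.
\end{enumerate}
We give a short, self-contained proof with a different tester. It smooths $f$, restricts it to a random subspace of dimension $\poly(ks/\eps)$, and learns the restriction from random examples. The analysis needs only the Gaussian Poincar\'e inequality and a few moment computations. The same argument recovers their theorems on subclasses and list decoding, and gives a tolerant tester for intersections of $k$ halfspaces with $\poly(k/\eps)$ queries.
\end{abstract}

\section{Introduction}

A junta is a function that ignores all but a few of its variables. On $\R^n$, where no basis is preferred, the analogous object is a function that ignores all but a few directions. De, Mossel and Neeman~\cite{DMN21} showed that the distance to the smooth functions of this kind can be estimated with a number of queries that does not grow with $n$. This paper gives a simpler algorithm for that task and a much shorter proof.

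\subsection{Tolerant junta testing}

An ordinary tester separates the members of a class from the functions far from it. A \emph{tolerant} tester, introduced by Parnas, Ron and Rubinfeld~\cite{PRR06}, separates distance at most $c_\ell$ from distance at least $c_u$, with success probability at least $2/3$. For $k$-juntas on the Boolean cube, ordinary testing takes $\poly(k/\eps)$ queries~\cite{FKRSS04,Blais09}. Tolerant testing for arbitrary $c_\ell<c_u$ is also possible with no dependence on $n$~\cite{DMN19b,NP24}.

\subsection{Linear junta testing}

Fix $k\le n$. A \emph{frame} on $\R^n$ is a $k\times n$ matrix $W$ with orthonormal rows. A \emph{linear $k$-junta} is a function $g\circ W$, where $W$ is a frame and $g:\R^k\to[-1,1]$. We use the standard Gaussian measure $\gamma$ and write
\[
\ip fg=\E[f(x)g(x)],\qquad \|f\|=\ip ff^{1/2},\qquad \dist(f,g)=\tfrac12\E|f(x)-g(x)|.
\]
For Boolean functions, $\dist$ is the probability of disagreement.\footnote{Their $L^2$ distance is $2\sqrt{\dist}$, so using it instead changes the gap $c_u-c_\ell$ only polynomially.}

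Linear juntas were first tested in~\cite{DMN19a}, without tolerance. That paper also shows that some regularity, such as a bound on surface area, must be assumed. The tolerant problem was solved in~\cite{DMN21}. We know of no other proof of that result, which has recently been used as a black box~\cite{Nad26}.

\subsection{Our results: tolerant testing by random restriction}

Our goal is the main theorem of~\cite{DMN21}, their Theorem~1.2. Surface area and $s$-smoothness are defined in Section~\ref{sec:prelim}. Throughout, $0<\eps\le1/2$, and in query bounds $k$ and $s$ stand for $\max(k,2)$ and $\max(s,1)$.

\begin{theorem}\label{thm:test}
Given $k$, $s$, thresholds $0\le c_\ell<c_u<1/2$ and oracle access to $f:\R^n\to\{-1,1\}$, a non-adaptive algorithm can decide, with probability at least $2/3$, which of the following holds:
\begin{enumerate}
\item $\dist(f,g)\le c_\ell$ for some Boolean linear $k$-junta $g$ of surface area at most $s$;
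\item $\dist(f,g)\ge c_u$ for every Boolean linear $k$-junta $g$ of surface area at most $s$.
\end{enumerate}
It makes $k^{\poly(s/\eps)}$ queries, where $\eps=c_u-c_\ell$.
\end{theorem}

We deduce it from a statement about correlations, which contains Theorems~1.3, 1.6 and~4.1 of~\cite{DMN21}. For a nonempty class $\calC$ of functions $\R^k\to[-1,1]$, put
\[
\rho_\calC(f)=\sup\{\ip f{g\circ W}: g\in\calC,\ W\text{ a frame}\}.
\]

\begin{theorem}\label{thm:corr}
Let $\calC$ be any class of $s$-smooth functions $\R^k\to[-1,1]$. Given oracle access to $f:\R^n\to[-1,1]$, a non-adaptive algorithm can estimate $\rho_\calC(f)$ to within $\eps$, with probability at least $2/3$, using
\[
(ks/\eps)^{O((s/\eps)^2\log(1/\eps))}\le k^{\poly(s/\eps)}\quad\text{queries.}
\]
\end{theorem}

Two further results take a paragraph each. Section~\ref{sec:list} recovers the list-decoding theorem of~\cite{DMN21}. Section~\ref{sec:half} tolerantly tests intersections of $k$ halfspaces with $\poly(k/\eps)$ queries, where~\cite{DMN21} states $k^{\poly(\log k/\eps)}$. As in that paper, we count queries only and make no claim about running time.

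\subsection{Techniques}

The tester of~\cite{DMN21} searches for the relevant directions of a smoothed version $h$ of $f$. It estimates inner products of gradients of $h$, performs a principal component analysis on these implicit vectors, simulates the resulting projection, and runs through a net of juntas. Its analysis uses two estimation routines from~\cite{DMN19a}, a matrix concentration theorem, and perturbation bounds for eigenspaces and pseudoinverses.

Our tester does not look for the relevant directions, and it needs none of these tools. It draws an $n\times m$ Gaussian matrix $Z$, with $m=\poly(ks/\eps)$, and replaces $h$ by
\[
F(y)=h(Zy/|y|),\qquad y\in\R^m .
\]
One query to $f$ gives an unbiased estimate of $F(y)$, and dimension $m$ is low enough for brute force.

If $h$ correlates with $g\circ W$, one expects $F$ to correlate with a junta too, because $WZ/\sqrt m$ is nearly a frame. The difficulty is to show that restriction creates no new correlations. For this we split $\R^n$, in the analysis only, into the $r$ most influential directions of $h$ and the rest, with $r\ll m$.
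\begin{enumerate}
\item[I.] On the influential part, the restriction is close to a rotation.
\item[II.] On the rest, a single number certifies that no direction is influential: the mean squared inner product of the gradients at two independent points. A Gaussian matrix nearly preserves the inner product of two vectors, so this number stays small after restriction.
\end{enumerate}
By the Poincar\'e inequality, we may then average both $h$ and $F$ over their non-influential directions. The two averages nearly coincide.

\paragraph{Related work.}
We keep two ideas from~\cite{DMN21}: smoothing by Gaussian noise, and discarding directions of low influence by the Poincar\'e inequality. Lemma~\ref{lem:average} is a variant of their Lemma~3.2, and we prove it in full. Influence matrices are used in the same way in agnostic learning~\cite{DKKTZ24}.

The substitution $y\mapsto Zy/|y|$ is due to Ghazi, Kamath and Raghavendra~\cite{GKR18}. They showed that it preserves correlations between given low-degree polynomials. We need control over all linear juntas on $\R^m$, including those chosen after $Z$ is seen. Over finite fields, random restriction is an established way to estimate distances; see Hatami and Lovett~\cite{HL13} and, for linear juntas over $\mathbb F_2$, Chen~\cite{Chen26}. The distance $\Delta$ below imitates the comparison of dense graphs by their sets of quotients~\cite{BCLSV12}. Our last step is the low-degree algorithm~\cite{LMN93,KOS08}, with smoothing before truncation as in~\cite{FKV17}. The new ingredients are Theorem~\ref{thm:restrict} and its proof.

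\section{Preliminaries}\label{sec:prelim}

All functions are Borel, and random vectors are standard Gaussian unless we say otherwise. A \emph{Gaussian matrix} has independent $N(0,1)$ entries. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\Pi_J$ for the orthogonal projection onto a subspace $J$.

We use the following standard facts~\cite[Chapter 11]{OD14}. Let $\phi=\sum_\alpha\hat\phi(\alpha)\psi_\alpha$ be the expansion of $\phi\in L^2(\gamma)$ in the orthonormal Hermite polynomials, and let $|\alpha|$ be the degree of $\psi_\alpha$. Two jointly Gaussian standard vectors $x,x'$ are \emph{$\tau$-correlated} if $\E[x'x^\top]=\tau I$. In that case
\begin{equation}\label{eq:mehler}
\E[\phi(x)\phi(x')]=\sum_\alpha\tau^{|\alpha|}\hat\phi(\alpha)^2 .
\end{equation}
If $\phi$ is also $C^1$ with square-integrable gradient, then $\E|\nabla\phi|^2=\sum_\alpha|\alpha|\hat\phi(\alpha)^2$. Since $1-\tau^j\le j(1-\tau)$ for $\tau\in[0,1]$, such $\tau$ satisfy
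\begin{equation}\label{eq:poincare}
\E(\phi(x)-\phi(x'))^2\le2(1-\tau)\E|\nabla\phi|^2 .
\end{equation}
The case $\tau=0$ is the Poincar\'e inequality $\Var\phi\le\E|\nabla\phi|^2$.

\subsection{Smoothness and juntas}

The noise operator is $P_tf(x)=\E_\xi f(e^{-t}x+\sqrt{1-e^{-2t}}\,\xi)$. It multiplies $\psi_\alpha$ by $e^{-t|\alpha|}$, so it is a self-adjoint contraction and $P_tP_t=P_{2t}$. If $|f|\le1$ and $t>0$, then $P_tf$ is smooth, and differentiating the Gaussian density gives
\begin{equation}\label{eq:lip}
|\nabla P_tf(x)|=(e^{2t}-1)^{-1/2}\,\bigl|\E_\xi[f(e^{-t}x+\sqrt{1-e^{-2t}}\,\xi)\,\xi]\bigr|\le t^{-1/2}.
\end{equation}

\begin{definition}
A function $g$ with values in $[-1,1]$ is \emph{$s$-smooth} if $\E|g-P_tg|\le s\sqrt t$ for all $t>0$. The \emph{surface area} of a Boolean function $g$ is $\Gamma(g)=\liminf_{\delta\downarrow0}\gamma(A_\delta\setminus A)/\delta$, where $A=g^{-1}(1)$ and $A_\delta$ is its $\delta$-neighborhood.
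\end{definition}

For a frame $W$ we have $P_t(g\circ W)=(P_tg)\circ W$ and $(W^{-1}A)_\delta=W^{-1}(A_\delta)$. Hence $g\circ W$ has the same smoothness and surface area as $g$. As in~\cite{DMN21}, the two notions are linked by a classical inequality.

\begin{fact}[Pisier~\cite{Pis86}, Ledoux~\cite{Led94}]\label{fact:ledoux}
If $g$ is Boolean and $x,x'$ are $e^{-t}$-correlated, then
\[
\E|g-P_tg|=2\Pr[g(x)\ne g(x')]\le2\sqrt{2/\pi}\,\arccos(e^{-t})\,\Gamma(g).
\]
Since $\arccos(e^{-t})\le\sqrt{2t}$, surface area at most $s$ implies $3s$-smoothness.
\end{fact}

\subsection{Marginals}

We compare functions on different spaces through what linear $k$-juntas can see of them.

\begin{definition}
The \emph{marginal} of $f\in L^2(\gamma)$ along a frame $W$ is the function $f_W(z)=\E[f(x)\mid Wx=z]$ on $\R^k$. Thus $\ip{f_W}g=\ip f{g\circ W}$ for all $g$. Let $\calM(f)$ be the set of all marginals of $f$. For $f$ on $\R^n$ and $f'$ on $\R^m$, with $n,m\ge k$, let $\Delta(f,f')$ be the Hausdorff distance between $\calM(f)$ and $\calM(f')$ in $L^2(\gamma)$.
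\end{definition}

The distance $\Delta$ obeys the triangle inequality and is unchanged when either function is composed with an orthogonal map. Conditional expectation is a contraction, so $\Delta(f,f')\le\|f-f'\|$ when $n=m$. Self-adjointness of $P_t$ gives $(P_tf)_W=P_t(f_W)$, and therefore
\begin{equation}\label{eq:contract}
\Delta(P_tf,P_tf')\le\Delta(f,f').
\end{equation}
It also shows that if $|f|\le1$ and $g$ is $s$-smooth, then
\begin{equation}\label{eq:smooth}
|\ip{f-P_tf}{g\circ W}|=|\ip f{(g-P_tg)\circ W}|\le s\sqrt t .
\end{equation}

\section{Random restriction and correlation with linear juntas}\label{sec:restrict}

This section shows that a random restriction of a Lipschitz function has nearly the same set of marginals as the function itself.

\begin{theorem}\label{thm:restrict}
Let $h:\R^n\to[-1,1]$ be $C^1$ with $|\nabla h|\le L$, where $L\ge1$. Let $r\ge\max(k,2)$ be an integer with $m:=r^3\le n$. Let $Z$ be an $n\times m$ Gaussian matrix and put $F(y)=h(Zy/|y|)$. Then
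\[
\E_Z\Delta(h,F)\le9L(k/r)^{1/4}.
\]
\end{theorem}

Put $q=n-r$ and $\ell=m-r$, so that $q\ge\ell\ge r+2>k$. We write points of $\R^n$ as $(u,x)\in\R^r\times\R^q$ and points of $\R^m$ as $(u,w)\in\R^r\times\R^\ell$. We pass from $h$ to $F$ through a function in which only the second block is restricted:
\[
H(u,w)=h(u,Gw/|w|),\qquad G\text{ a $q\times\ell$ Gaussian matrix.}
\]
For any function $\phi(u,x)$ of two such blocks, define its average and its influence matrix by
\[
\bar\phi(u)=\E_x\phi(u,x),\qquad \Inf(\phi)=\E_{u,x}\bigl[\nabla_x\phi\,(\nabla_x\phi)^\top\bigr].
\]
We regard $\bar\phi$ as a function on $\R^r\times\R^k$ that ignores its last $k$ coordinates. These idle coordinates leave room for the part of a frame that points into the second block.

The theorem follows from three lemmas. The first discards directions of low influence, and the other two are steps II and I of the outline.

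\begin{lemma}\label{lem:average}
Let $j>k$, and let $\phi:\R^r\times\R^j\to[-1,1]$ be $C^1$ on $\{(u,x):x\ne0\}$ with $\E|\nabla_x\phi|^2<\infty$. Then $\Delta(\phi,\bar\phi)^4\le k\|\Inf(\phi)\|_F^2$.
\end{lemma}

\begin{lemma}\label{lem:moments}
We have $\E_G\|\bar H-\bar h\|^2\le1/\ell$ and $\E_G\|\Inf(H)\|_F^2\le2\|\Inf(h)\|_F^2+12L^4/(\ell-2)$.
\end{lemma}

\begin{lemma}\label{lem:couple}
The matrices $Z$ and $G$ can be coupled so that $\E\Delta(H,F)\le5Lr/\sqrt m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:restrict}]
Rotating $h$ changes neither $\calM(h)$ nor the law of $F$. So we may assume that $\E[\nabla h\,(\nabla h)^\top]$ is diagonal, with entries $\lambda_1\ge\dots\ge\lambda_n\ge0$. These sum to at most $L^2$, so
\[
\|\Inf(h)\|_F^2=\sum_{i>r}\lambda_i^2\le\lambda_{r+1}L^2\le L^4/r .
\]
Lemma~\ref{lem:moments} then gives $\E\|\Inf(H)\|_F^2\le14L^4/r$. Lemma~\ref{lem:average} applies to $h$, and also to $H$ because $|\nabla_wH|\le L\|G\|_F/|w|$. With $\eta=L(k/r)^{1/4}\ge Lr^{-1/2}$, the three lemmas and Jensen's inequality yield
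\[
\E\Delta(h,F)\le\Delta(h,\bar h)+\E\|\bar h-\bar H\|+\E\Delta(\bar H,H)+\E\Delta(H,F)\le\eta+\eta+2\eta+5\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
For a $k$-dimensional subspace $J\subset\R^j$, write $x=x_J+x_\perp$ with $x_J=\Pi_Jx$, and put $\phi^J(u,x_J)=\E_{x_\perp}\phi(u,x_J+x_\perp)$. This is a function on $\R^r\times J\cong\R^r\times\R^k$. Its marginals are the $\phi_W$ for which the rows of $W$ lie in $\R^r\times J$. Every frame has this property for some $J$, since it has only $k$ rows. Hence $\calM(\phi)=\bigcup_J\calM(\phi^J)$, and so $\Delta(\phi,\bar\phi)\le\sup_J\|\phi^J-\bar\phi\|$.

Almost surely $x_\perp\ne0$, and then $\phi$ is $C^1$ in $x_J$. By the Jensen, Poincar\'e and Cauchy--Schwarz inequalities,
\[
\|\phi^J-\bar\phi\|^2\le\E_{u,x_\perp}\Var_{x_J}\phi\le\E|\Pi_J\nabla_x\phi|^2=\operatorname{tr}\bigl(\Pi_J\Inf(\phi)\bigr)\le\sqrt k\,\|\Inf(\phi)\|_F.\qedhere
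\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $\theta,\theta'$ be independent uniform unit vectors in $\R^\ell$. Given them, $G\theta$ and $G\theta'$ are $(\theta\cdot\theta')$-correlated standard Gaussians. The odd moments of $\theta\cdot\theta'$ vanish, and its moments of positive even order are at most $\E(\theta\cdot\theta')^2=1/\ell$. So for any vector-valued $\phi$ on $\R^q$ with $|\phi|\le B$, applying~\eqref{eq:mehler} to each coordinate gives
\begin{equation}\label{eq:sample}
\E_G\bigl|\E_\theta\phi(G\theta)-\E\phi\bigr|^2=\sum_{\alpha\ne0}\E\bigl[(\theta\cdot\theta')^{|\alpha|}\bigr]\,|\hat\phi(\alpha)|^2\le B^2/\ell .
\end{equation}
Taking $\phi=h(u,\cdot)$ and averaging over $u$ proves the first claim.

For the second, write $\theta=w/|w|$. The chain rule gives $\nabla_wH=a/|w|$, where
\[
a=(I-\theta\theta^\top)G^\top v,\qquad v=\nabla_xh(u,G\theta),\qquad |v|\le L.
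\]
Let $a',v'$ be the same vectors at an independent point $(u',\theta')$, with the same $G$. The length $|w|$ is independent of $\theta$, and $\E|w|^{-2}=1/(\ell-2)$. Therefore
\begin{equation}\label{eq:twopoint}
\E_G\|\Inf(H)\|_F^2=(\ell-2)^{-2}\,\E(a\cdot a')^2 .
\end{equation}

Fix $u,u',\theta,\theta'$. Let $T$ be the plane spanned by $\theta$ and $\theta'$, and let $e_1,\dots,e_{\ell-2}$ be an orthonormal basis of $T^\perp$. Then
\[
a\cdot a'=\underbrace{\Pi_Ta\cdot\Pi_Ta'}_{X}+\underbrace{\sum_{i=1}^{\ell-2}(Ge_i\cdot v)(Ge_i\cdot v')}_{Y}.
\]
If $e\in T$ is a unit vector orthogonal to $\theta$, then $|\Pi_Ta|=|Ge\cdot v|$, and $Ge$ is a standard Gaussian independent of $v$. Thus $\E|\Pi_Ta|^4\le3L^4$. The same holds for $a'$, so $\E X^2\le3L^4$ by Cauchy--Schwarz.

The vectors $Ge_i$ are independent standard Gaussians, independent of $(G\theta,G\theta')$ and hence of $(v,v')$. Given $(v,v')$, the summands of $Y$ are therefore independent, with mean $v\cdot v'$ and variance $|v|^2|v'|^2+(v\cdot v')^2\le2L^4$. It follows that
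\[
\E Y^2\le(\ell-2)^2\,\E(v\cdot v')^2+2(\ell-2)L^4 .
\]
Now average over $u,u',\theta,\theta'$ and use $(X+Y)^2\le2X^2+2Y^2$ in~\eqref{eq:twopoint} to get
\[
\E_G\|\Inf(H)\|_F^2\le2\,\E(v\cdot v')^2+10L^4/(\ell-2).
\]

It remains to bound $\E(v\cdot v')^2$. Apply~\eqref{eq:sample} to the matrix-valued function $\phi(x)=\E_u[\nabla_xh\,(\nabla_xh)^\top](u,x)$, which satisfies $\|\phi\|_F\le L^2$. The random matrix $\E_\theta\phi(G\theta)$ has mean $\E\phi=\Inf(h)$, so
\[
\E(v\cdot v')^2=\E_G\|\E_\theta\phi(G\theta)\|_F^2\le\|\Inf(h)\|_F^2+L^4/\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
Let $A$ consist of the first $r$ rows of $Z$, and put $S=(AA^\top)^{1/2}$. By the polar decomposition, there is an orthogonal $m\times m$ matrix $O$, depending only on $A$, with $AO=(S\ \ 0)$. The other rows of $Z$ are independent of $A$, so
\[
ZO=\begin{pmatrix}S&0\\G_0&G\end{pmatrix},
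\]
where $(G_0\ \ G)$ is a Gaussian matrix. This defines the coupling. We have $\Delta(H,F)\le\|H-F\circ O\|$, and with $R=|(u,w)|$,
\[
(F\circ O)(u,w)=h\Bigl(\frac{Su}R,\ \frac{G_0u+Gw}R\Bigr).
\]
We turn this into $H(u,w)$ one argument at a time, and bound the mean square of each change over $Z$, $u$ and $w$.

First replace $Su/R$ by $u$. This changes the value by at most $L|(S-RI)u/R|$. The vector $(u,w)/R$ is uniform on the sphere and independent of $R$ and $S$, so the mean square change is at most $(L^2/m)\,\E\|S-RI\|_F^2$. Apply the inequality $(\sigma-\sqrt m)^2\le(\sigma^2-m)^2/m$, valid for $\sigma\ge0$, to $R$ and to the eigenvalues of $S$:
\[
\E(R-\sqrt m)^2\le\frac{\Var(R^2)}m=2,\qquad
\E\|S-\sqrt m\,I\|_F^2\le\frac{\E\|AA^\top-mI\|_F^2}m=r(r+1).
\]
Hence $\E\|S-RI\|_F^2\le2r(r+1)+4r\le8r^2$, and the mean square change is at most $8L^2r^2/m$.

Next replace $(G_0u+Gw)/R$ by $Gw/|w|$. For fixed $(u,w)$, these two vectors are $(|w|/R)$-correlated standard Gaussians. By~\eqref{eq:poincare} applied to $h(u,\cdot)$, the mean square change is at most
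\[
2L^2\,\E(1-|w|/R)\le2L^2\,\E(1-|w|^2/R^2)=2L^2r/m .
\]
Altogether, $\E\|H-F\circ O\|\le L(\sqrt8\,r+\sqrt{2r})/\sqrt m\le5Lr/\sqrt m$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:test} and Theorem~\ref{thm:corr}}\label{sec:alg}

An $s$-smooth function is also $\max(s,1)$-smooth, so we assume $s\ge1$. The following algorithm summarizes $f$ by a polynomial in $m$ variables. All its query points are chosen before any answer is seen.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textsf{Restrict-and-learn}

\smallskip
\underline{Inputs:} $k$, $s$, $\eps$ and an oracle for $f:\R^n\to[-1,1]$.

\smallskip
\underline{Parameters:}
\begin{gather*}
\delta=\eps/20,\qquad t=\eps^2/(8s^2),\qquad L=t^{-1/2},\qquad r=\lceil k(9L/\delta)^4\rceil,\\
m=\min(n,r^3),\qquad d=\lceil t^{-1}\ln(1/\delta)\rceil,\qquad N=\lceil(m+1)^d/\delta^2\rceil .
\end{gather*}
\begin{enumerate}
\item If $m=n$, let $\iota(y)=y$. Otherwise draw an $n\times m$ Gaussian matrix $Z$ and let $\iota(y)=Zy/|y|$.
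\item For $i=1,\dots,N$, draw independent standard Gaussians $y_i\in\R^m$ and $\xi_i\in\R^n$, and query
\[
b_i=f\bigl(e^{-t}\iota(y_i)+\sqrt{1-e^{-2t}}\,\xi_i\bigr).
\]
\item Output $p=\sum_{|\alpha|\le d}e^{-t|\alpha|}c_\alpha\psi_\alpha$, where $c_\alpha=\frac1N\sum_ib_i\psi_\alpha(y_i)$.
\end{enumerate}
\end{minipage}}
\end{center}

Since $m\le\poly(ks/\eps)$ and $d=O((s/\eps)^2\log(1/\eps))$, the number $N$ of queries is as claimed in Theorem~\ref{thm:corr}.

\begin{theorem}\label{thm:sketch}
With probability at least $2/3$, the output $p$ has the following property. For every frame $W$ on $\R^n$ there is a frame $U$ on $\R^m$, and for every $U$ there is a $W$, such that
\[
|\ip f{g\circ W}-\ip p{g\circ U}|\le\eps\qquad\text{for all $s$-smooth }g:\R^k\to[-1,1].
\]
\end{theorem}

\begin{proof}
Let $h=P_tf$ and $F=h\circ\iota$. If $m=n$, then $F=h$. Otherwise Theorem~\ref{thm:restrict} applies by~\eqref{eq:lip}. In both cases,
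\begin{equation}\label{eq:reduced}
\E\Delta(h,F)\le\delta .
\end{equation}
Given $\iota$, the pairs $(y_i,b_i)$ are independent, with $|b_i|\le1$ and $\E[b_i\mid y_i]=F(y_i)$. So $c_\alpha$ has mean $\hat F(\alpha)$ and variance at most $1/N$. At most $(m+1)^d$ indices have $|\alpha|\le d$, so Parseval's identity gives
\[
\E\|p-P_tF\|^2\le(m+1)^d/N+e^{-2td}\le2\delta^2 .
\]
Together with~\eqref{eq:contract} and~\eqref{eq:reduced}, this yields
\[
\E\Delta(P_{2t}f,p)\le\E\Delta(P_th,P_tF)+\E\|P_tF-p\|\le3\delta .
\]
By Markov's inequality, $\Delta(P_{2t}f,p)<\eps/2$ with probability at least $0.7$. On this event, each frame on either side has a partner on the other with $\|(P_{2t}f)_W-p_U\|\le\eps/2$. For such a pair, $|\ip{P_{2t}f}{g\circ W}-\ip p{g\circ U}|\le\eps/2$, because $\|g\|\le1$. By~\eqref{eq:smooth}, replacing $P_{2t}f$ with $f$ costs at most $s\sqrt{2t}=\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
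Run \textsf{Restrict-and-learn} and output $\rho_\calC(p)$, which requires no further queries. By Theorem~\ref{thm:sketch}, it is within $\eps$ of $\rho_\calC(f)$ with probability at least $2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $\calC$ be the class of Boolean functions on $\R^k$ with surface area at most $s$. They are $3s$-smooth by Fact~\ref{fact:ledoux}, and the juntas in the theorem are exactly the functions $g\circ W$ with $g\in\calC$. Since $f$ is Boolean, $\dist(f,g\circ W)=(1-\ip f{g\circ W})/2$. So the distance from $f$ to these juntas is $(1-\rho_\calC(f))/2$. Use Theorem~\ref{thm:corr} to estimate this distance to within $\eps/4$, and report the first case if the estimate is below $(c_\ell+c_u)/2$.
\end{proof}

The last argument gives a tolerant tester for the juntas induced by any class $\calC$ of $s$-smooth functions.

\section{Learning the linear-invariant structure}\label{sec:list}

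The same queries list, up to rotation, all smooth juntas that have a prescribed correlation with $f$. This recovers Theorem~1.4 of~\cite{DMN21}, with the subspace $E$ of that statement taken to be the row space of $W$. The smoothness of $g$ is implicit in their statement and is used in their proof.

\begin{theorem}
Given $\rho\in[-1,1]$ and $k^{\poly(s/\eps)}$ non-adaptive queries to $f:\R^n\to[-1,1]$, one can output a finite set $\calG$ of $s$-smooth functions on $\R^k$ such that, with probability at least $2/3$:
\begin{enumerate}
\item each $\tilde g\in\calG$ has a frame $W$ with $|\ip f{\tilde g\circ W}-\rho|\le3\eps$;
\item if $g$ is $s$-smooth and $|\ip f{g\circ W}-\rho|\le\eps$ for some frame $W$, then $\|g-\tilde g\|\le\eps$ for some $\tilde g\in\calG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\calG_0$ be the set of $s$-smooth $g$ such that $|\ip p{g\circ U}-\rho|\le2\eps$ for some frame $U$. By Theorem~\ref{thm:sketch}, every member of $\calG_0$ satisfies the first item, and every $g$ in the second item belongs to $\calG_0$. The set $\calG_0$ is totally bounded in $L^2(\gamma)$, because its members satisfy $\|g-P_tg\|^2\le2s\sqrt t$ for all $t>0$ and each $P_t$ is a compact operator. Take $\calG\subseteq\calG_0$ to be a finite $\eps$-net of $\calG_0$.
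\end{proof}

\section{Intersections of halfspaces}\label{sec:half}

The dimension $m$ is polynomial, and each labeled example costs one query. Only the learning step is expensive, and for small classes it can be made cheaper. A smaller net might give a similar saving in the algorithm of~\cite{DMN21}.

\begin{theorem}
The distance from $f:\R^n\to\{-1,1\}$ to the intersections of $k$ halfspaces can be estimated to within $\eps$, with probability at least $2/3$, using $\poly(k/\eps)$ non-adaptive queries.
\end{theorem}

\begin{proof}
Let $\calC$ be the class of intersections of $k$ halfspaces in $\R^k$, viewed as Boolean functions. In every dimension at least $k$, the intersections of $k$ halfspaces are exactly the functions $g\circ W$ with $g\in\calC$. A halfspace has surface area less than $1$, so Fact~\ref{fact:ledoux} and a union bound show that these functions are $3k$-smooth.

Run steps 1 and 2 of \textsf{Restrict-and-learn} with $s=3k$ and a new value of $N$, and put
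\[
\tilde\rho=\max_{g\in\calC,\,U}\ \frac1N\sum_ib_i\,g(Uy_i).
\]
Intersections of $k$ halfspaces in $\R^m$ have VC dimension $V=O(mk\log(2k))$~\cite{BEHW89}. For a class of VC dimension $V$, a sample of size $\poly(V/\delta)$ makes the expected largest gap between empirical and true correlation at most $\delta$~\cite{VC71}. So some $N=\poly(k/\eps)$ gives $\E|\tilde\rho-\rho_\calC(F)|\le\delta$.

Since $|\rho_\calC(F)-\rho_\calC(h)|\le\Delta(h,F)$, inequality~\eqref{eq:reduced} and Markov's inequality give $|\tilde\rho-\rho_\calC(h)|\le\eps/2$ with probability at least $4/5$. Finally, $|\rho_\calC(h)-\rho_\calC(f)|\le\eps/2$ by~\eqref{eq:smooth}. Output $(1-\tilde\rho)/2$.
\end{proof}

\end{document}
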